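\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{{\rm d}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sF}{\mathsf F}
\newcommand{\sE}{\mathsf E}

\title{\bf Static phantom wormholes with any number of ends:\\ multi-center solutions without struts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop a gluing method for static wormholes in $n(\ge 4)$-dimensional Einstein-Maxwell theory with a phantom dilaton. Its input is a nondegenerate equilibrium of point charges in flat space. Its output is an exact, smooth and geodesically complete solution in which each point charge has become an Ellis-Bronnikov neck leading to a separate asymptotically flat region. No spatial symmetry is required. We deduce that for every $n\ge4$, every dilaton coupling and every $N\ge3$ there is a regular static wormhole with exactly $N$ ends, all of positive ADM mass. For $N\ge4$ there are also electrically neutral solutions. The regular solutions with more than two ends known so far are four-dimensional and have an even number of ends branching from a single throat. Our three-ended solutions cannot be obtained from any neutral solution by a symmetry of the target space.
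\end{abstract}

\tableofcontents

\section{Introduction}

A massless scalar field with negative kinetic energy is enough to hold a wormhole open, as Ellis and Bronnikov discovered \cite{Ellis,Bronnikov}. Their solution is spherical and joins two asymptotically flat regions. It exists in all dimensions $n\ge4$ (see \cite{MN}). Nozawa \cite{Nozawa} constructed its charged version for an arbitrary dilaton coupling, using the isometries of the sigma model that governs static fields. He also pointed out a limitation of this technique: the metric of the base space is left unchanged. In particular, the number of asymptotic regions, or ends, is inherited from the seed.

Much is now known about wormholes with two ends. Uniqueness theorems hold under a bound on the asymptotic data \cite{Yaz,LNY,Rogatko,NMT}, and the five-dimensional wormrings of Nozawa, Miyamoto and Torii \cite{NMT} show that such a bound is needed.

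The situation with more ends is less clear. Weyl superpositions of $k$ aligned wormholes have been studied in four dimensions \cite{Clement84,EKS,GV}, but Cl\'ement \cite{Clement15} showed that their $2^k$-sheeted extension is always asymptotically conical in some of the sheets. The closest positive results are due to Makita, Izumi, Yoshida and Uemichi \cite{MIYU}, who found regular solutions in closed form in which an even number of sheets branch from one throat, and to Makita, Izumi and Yoshida \cite{MIY}, who charged them. These solutions are four-dimensional and axisymmetric. The problem of multi-center wormholes is raised in \cite{MIY}, with the expectation that strings between the centers appear generically. We are not aware of a regular solution of these theories with an odd number $N\ge3$ of ends, or with more than two ends in $n\ge5$.

In this paper we show that every number of ends occurs in every dimension. The term ``regular wormhole'' is defined in section \ref{sec:red}; it includes smoothness and asymptotic flatness, and implies geodesic completeness.

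\begin{theorem}\label{thm:main}
Let $n\ge4$, let the dilaton coupling $a$ be any real number, and let $N\ge3$.
\begin{enumerate}
\item[(i)] The Einstein-Maxwell-phantom-dilaton system has a regular static wormhole with exactly $N$ ends and with positive ADM mass at every end. Its time slice is $S^{n-1}$ with $N$ points removed.
\item[(ii)] For $N\ge4$ there is also a regular static wormhole of this topology with vanishing Maxwell field.
\item[(iii)] For $N=3$ the solution in (i) can be chosen so that its base metric is not the base metric of any neutral static solution.
\end{enumerate}
\end{theorem}

These solutions come from a general method (Theorem \ref{thm:glue}), which attaches $N-1$ widely separated necks to a common sheet at the positions of point charges in equilibrium. The critical and noncritical couplings of \cite{Nozawa} are treated together. The solutions are obtained by an existence proof, and we do not have them in closed form.

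The strategy of solving the equations up to a finite-dimensional obstruction, which is then removed by balancing forces, is borrowed from the theory of constant mean curvature and minimal surfaces \cite{Kapouleas,Traizet}. For obstructed gluing of Einstein metrics, see \cite{Biquard,Hintz}. We fix the gauge in the manner of DeTurck \cite{DeTurck} and compute forces by surface integrals in the manner of Einstein, Infeld and Hoffmann \cite{EIH}. Two points need particular work here. We must determine all obstructions on a single neck, and we must show that Coulomb balance in the common sheet removes them in all the other sheets as well.

The paper is arranged as follows. Section \ref{sec:setup} describes the field equations and the seed, and states the gluing theorem. Section \ref{sec:linear} treats static perturbations of the seed. The gluing theorem is proved in section \ref{sec:glue} and applied in section \ref{sec:appl} to prove Theorem \ref{thm:main}. Section \ref{sec:summary} contains a summary and open questions. A rigidity lemma is proved in the appendix.

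Throughout we write
\begin{equation}
d=n-1,\qquad m=n-3,\qquad a_c=\sqrt{\frac{2(n-3)}{n-2}},\qquad \kappa=\frac{d-1}{d-2}=\frac{2}{a_c^2}.
\end{equation}
The Euclidean metric and Laplacian are $\delta$ and $\Delta_0$, and $\Omega_{n-2}$ is the area of the unit $(n-2)$-sphere. Given a Riemannian metric $g$, a symmetric tensor $h$ and a one-form $W$, we set
\begin{equation}
\hat h=h-\tfrac12(\tr h)g,\qquad \beta h={\rm div}\,\hat h,\qquad (\delta^*W)_{IJ}=\nabla_{(I}W_{J)},\qquad DW=\Delta W+\Ric(W),
\end{equation}
where $\Delta=\nabla^I\nabla_I$. Then $2\beta\delta^*=D$. A subscript indicates the metric when necessary.

\section{Einstein-Maxwell-dilaton system}\label{sec:setup}

We consider the Lagrangian
\begin{equation}
R+2(\nabla\varphi)^2-e^{-2a\varphi}F_{\mu\nu}F^{\mu\nu}.
\end{equation}
By reversing the sign of $\varphi$ we may assume $a\ge0$.

\subsection{Static reduction}\label{sec:red}

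Take static, purely electric fields
\begin{equation}\label{metric}
\D s^2=-e^{-2a_c\sigma}\D t^2+e^{2a_c\sigma/m}g_{IJ}\D y^I\D y^J,\qquad F_{tI}=-\partial_IE .
\end{equation}
As shown in \cite{Nozawa}, the field equations for the $d$-dimensional base space $(M,g)$ and the map $\Phi=(\sigma,\varphi,E)$ are
\begin{equation}\label{eom}
\cE\equiv\Ric_g-\Phi^*G=0,\qquad \tau^a\equiv\Delta_g\Phi^a+\Gamma^a{}_{bc}(\Phi)\langle\D\Phi^b,\D\Phi^c\rangle=0 .
\end{equation}
Here $\Gamma$ is the connection of the target space metric on $\R^3$,
\begin{equation}\label{target}
G=2\left(\D\sigma^2-\D\varphi^2-\Lambda^2\D E^2\right),\qquad \Lambda=e^w,\qquad w=a_c\sigma-a\varphi .
\end{equation}
For arbitrary $(g,\Phi)$ the Bianchi identity gives
\begin{equation}\label{bianchi}
\beta\cE=-G(\tau,\D\Phi).
\end{equation}

The line $\sigma=E=0$ is totally geodesic. With the coordinate $\Psi=a_c\varphi$ its metric is $-\kappa\,\D\Psi^2$, and (\ref{eom}) reduces to
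\begin{equation}\label{scalar}
\Ric_g+\kappa\,\D\Psi^2=0,\qquad\Delta_g\Psi=0 .
\end{equation}
We call this the \emph{scalar model}. If $(g,\Psi)$ solves (\ref{scalar}) and $\gamma$ is a target geodesic with $G(\gamma',\gamma')=-\kappa$, defined on the range of $\Psi$, then $(g,\gamma\circ\Psi)$ solves (\ref{eom}) \cite{NK}.

A \emph{regular wormhole with $N$ ends} is a smooth solution on a connected manifold $M$ without boundary, such that the complement of a compact set consists of $N$ copies of the exterior of a ball in $\R^d$, on each of which
\begin{equation}\label{AF}
g=\delta+O(r^{-m-1/2}),\qquad\Phi=\Phi_\infty+Q\,r^{-m}+O(r^{-m-1/2}),
\end{equation}
with the corresponding decay of two derivatives. The constants $\Phi_\infty$ and $Q$ depend on the end. By (\ref{metric}), the ADM mass of an end is a positive multiple of the component $Q^\sigma$.

For such a solution the time slice is complete and the lapse lies between positive constants, so there is no horizon. Along any spacetime geodesic, energy conservation bounds both $\dot t$ and the spatial speed. The spacetime is therefore geodesically complete.

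\subsection{Seed solution}

On $\cN=\R^d\setminus\{0\}$ the scalar model has the solution
\begin{equation}\label{seed}
g=\left(1+\frac{b^2}{|y|^{2m}}\right)^{2/m}\delta,\qquad\psi=2\arctan\frac{b}{|y|^m}\in(0,\pi),\qquad b>0 .
\end{equation}
We call $|y|\to\infty$ the outer end and $y\to0$ the inner end. On the inner end we use the coordinates $z=y/|y|^2$, in which $g=(b^2+|z|^{-2m})^{2/m}\delta$.

Let $q$ be a vector at the origin of the target with $G(q,q)<0$. It can be written uniquely as $q=2b\gamma'(0)$, where $b>0$ and $\gamma$ is a geodesic from the origin with $G(\gamma',\gamma')=-\kappa$. We call $q$ \emph{admissible} if $\gamma$ exists on $[0,\pi]$. This is an open condition. In the scalar model every real $q\ne0$ is admissible. For admissible $q$,
\begin{equation}
U_q=(g_q,\gamma\circ\psi),
\end{equation}
with $g_q$ the metric (\ref{seed}), is the charged Ellis-Bronnikov wormhole. Its asymptotic charges are $Q=q$ at the outer end and $Q=-2b\gamma'(\pi)$ at the inner end.

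The geodesic equations of (\ref{target}) are
\begin{equation}\label{geod}
\sigma''=-a_c\Lambda^2E'^2,\qquad\varphi''=-a\Lambda^2E'^2,\qquad(\Lambda^2E')'=0 .
\end{equation}
They imply
\begin{equation}\label{Lambda}
\Lambda''+K\Lambda=0,\qquad K\equiv-w'^2-(a^2-a_c^2)\Lambda^2E'^2={\rm const}.
\end{equation}
Once $\Lambda$ is known, (\ref{geod}) is solved by quadratures. Hence a geodesic exists as long as the solution of the linear equation (\ref{Lambda}) stays positive.

\subsection{Equilibria and the gluing theorem}

For distinct points $x_1,\dots,x_k\in\R^d$ and admissible charges $q_1,\dots,q_k$, define the forces
\begin{equation}\label{force}
\sF_i(x,q)=\sum_{j\ne i}G(q_i,q_j)\frac{x_i-x_j}{|x_i-x_j|^d}.
\end{equation}
The total force and torque vanish identically. That is, $\sF=(\sF_1,\dots,\sF_k)$ belongs to
\begin{equation}\label{V}
V(x)=\Big\{(f_i)\in(\R^d)^k:\ \sum_if_i\cdot\xi(x_i)=0\ \text{for all Euclidean Killing vectors }\xi\Big\}.
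\end{equation}
An \emph{equilibrium} is a zero of $\sF$. At an equilibrium, the differential of $\sF$ with respect to $(x,q)$ takes values in $V(x)$. We call the equilibrium \emph{nondegenerate} if this differential is onto $V(x)$.

\begin{theorem}\label{thm:glue}
Let $(x^0,q^0)$ be a nondegenerate equilibrium of $k\ge2$ charges, either in the full model or in the scalar model. For every sufficiently large $L$ there are $(x,q)=(x^0,q^0)+O(L^{-1/2})$ and a regular wormhole of the same model, with $k+1$ ends, on
\begin{equation}
M=\R^d\setminus\{Lx_1,\dots,Lx_k\}.
\end{equation}
It has the form (\ref{ansatz}) below, with $\|v_i\|=O(L^{-1/2})$. In particular, $\Phi_\infty=0$ and $Q=\sum_iq_i^0+O(L^{-1/2})$ at $|y|\to\infty$. At the end $y\to Lx_i$, the data $(\Phi_\infty,Q)$ differ by $O(L^{-1/2})$ from those of the inner end of $U_{q_i^0}$.
\end{theorem}

\section{Static perturbations of the seed}\label{sec:linear}

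In this section $q$ is a fixed admissible charge and $g=g_q$.

\subsection{Function spaces and gauge}

On $\cN$ put $r=\max(|y|,|z|)$, and take tensor components in the coordinates $y$ on the outer end and $z$ on the inner end. Fix $\alpha\in(0,1)$. The weighted H\"older space $C^{l,\alpha}_{-p}$ consists of fields with $\partial^ju=O(r^{-p-j})$ for $j\le l$, with the corresponding scaled H\"older bound. We use three Banach spaces.
\begin{itemize}
\item $\cY=C^{0,\alpha}_{-d-1/2}$.
\item $\cX$ consists of the $C^{2,\alpha}_{\rm loc}$ fields that on each end equal $\mu\,r^{-m}$ plus an element of $C^{2,\alpha}_{-m-1/2}$. The constant $\mu$ is called the \emph{monopole} at that end.
\item $\cX^+$ is the space of perturbations $v$ of $(g,\Phi)$ obtained from $\cX$ by also allowing an additive constant in $\Phi$ on the inner end.
\end{itemize}
The norms include the sizes of these constants.

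We use the following standard result \cite{LM,Bartnik,Marshall}. Let $P$ be a second-order elliptic system with smooth coefficients. Suppose that on each end it equals an invertible constant matrix times $\Delta_0$, plus $\sum_{j\le2}a_j\partial^j$, where $a_j=O(r^{j-2-m})$ with the corresponding decay of all derivatives. Then $P:C^{2,\alpha}_{-m/2}\to C^{0,\alpha}_{-m/2-2}$ is Fredholm, and its range is the annihilator of the kernel of the formal adjoint in $C^{2,\alpha}_{-m/2}$.

If $u\in C^{2,\alpha}_{-m/2}$ and $Pu\in\cY$, then $\Delta_0u\in\cY$ on the ends, and the Newtonian potential gives $u\in\cX$. The same Fredholm alternative therefore holds for $P:\cX\to\cY$. Elements of the kernel are smooth and satisfy $\partial^ju=O(r^{-m-j})$ for all $j$.

Given a reference metric $\bar g$, define the gauge-fixed operator on pairs $U=(g',\Phi)$ by
\begin{equation}\label{gauged}
\cF(U;\bar g)=\big(\cE-\delta^*_{g'}W,\ \tau\big),\qquad W=\beta_{\bar g}(g'-\bar g).
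\end{equation}
In coordinates it has the form
\begin{equation}\label{quasi}
\cF=\mathsf a(\mathbf U)\,\partial^2\mathbf U+\mathsf b(\mathbf U)(\partial\mathbf U,\partial\mathbf U),\qquad\mathbf U=(g',\Phi,\bar g),
\end{equation}
where $\mathsf a$ and $\mathsf b$ are smooth and $\mathsf a$ depends only on the metrics. At a flat metric $g'=\bar g$ with constant $\Phi$, its linearization in $U$ is $(-\frac12\Delta,\Delta)$.

Put $\cF_q(v)=\cF(U_q+v;g_q)$, so that $\cF_q(0)=0$. The monopole terms are annihilated by $\Delta_0$, and the terms other than the flat linearization are $O(r^{-2m-2})=O(r^{-d-m})$. Hence $\cF_q$ maps a small ball of $\cX^+$ to $\cY$, smoothly in $(q,v)$. Let $P_q$ be its linearization at $v=0$.

\subsection{Obstructions}

The main input is that the seed has no nontrivial static deformation with fixed asymptotic values, apart from a change of scale.

\begin{lemma}\label{lem:rigid}
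Let $(h,\chi)$ solve the linearization of (\ref{scalar}) at (\ref{seed}), with $\partial^j(h,\chi)=O(r^{-m-j})$ at both ends for all $j$. Then
\[
h=\cL_Xg+c\,g,\qquad\chi=X(\psi),
\]
for a constant $c$ and a smooth vector field $X=O(r\ln r)$. If $c=0$, then on each end $X$ is a rotation Killing vector of $g$ plus $O(\ln r)$.
\end{lemma}

The proof is in appendix \ref{app}. To describe the obstructions, we define the flux of a symmetric tensor $B$ along a vector field $\xi$, through a sphere $\Sigma$ with unit normal $\nu$, by
\begin{equation}
J(B;\xi,\Sigma)=\int_\Sigma\hat B(\xi,\nu).
\end{equation}

\begin{proposition}\label{prop:linear}
The operator $D:\cX\to\cY$ on one-forms is an isomorphism. Moreover, there is a finite-dimensional space $\Theta$ of smooth, compactly supported symmetric tensors with the following properties.
\begin{enumerate}
\item[(a)] The map $(v,\theta)\mapsto P_qv-(\theta,0)$ from $\cX^+\times\Theta$ to $\cY$ is onto and has finite-dimensional kernel.
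\item[(b)] For $\theta\in\Theta$ let $W_\theta=-2D^{-1}\beta\theta$, with monopoles $\mu_{\rm out}(\theta)$ and $\mu_{\rm in}(\theta)$. Let $\mathcal T(\theta)$ be the linear form $\xi\mapsto J(\delta^*W_\theta+\theta;\xi,\{|y|=1\})$ on rotations. Then
\begin{equation}\label{control}
|\theta|\le C\big(|\mu_{\rm out}(\theta)|+|\mu_{\rm in}(\theta)|+|\mathcal T(\theta)|\big).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\Ric\le0$, a solution of $DW=0$ has $\Delta|W|^2\ge0$, and vanishes if it decays. As $D$ is formally self-adjoint, it is an isomorphism.

Write the perturbation of $\Phi$ as $\chi\gamma'+\eta$, where $\eta$ is orthogonal to $\gamma'$ and is expanded in a parallel frame along $\gamma$. The frame is a smooth function of $\psi\in[0,\pi]$, so this respects the function spaces. The field $\eta$ does not enter the variation of $\Phi^*G$, and $\tau(\gamma\circ\psi)=(\Delta\psi)\gamma'$ for any metric and any $\psi$. Therefore $P_q$ splits into an operator on $\eta$, which is absent in the scalar model, and an operator $P_0$ on $(h,\chi)$.

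\emph{Normal part.} The first operator is $\Delta+|\nabla\psi|^2\mathsf A$, where $\mathsf A\eta=\mathcal R(\eta,\gamma')\gamma'$ and $\mathcal R$ is the curvature of $G$. The target is locally symmetric: it is the product of a line and a surface of constant curvature for $a\ne a_c$, and a symmetric plane wave for $a=a_c$ \cite{Nozawa}. Thus $\mathsf A$ is a constant matrix.

The vector $a\partial_\sigma+a_c\partial_\varphi$ is both Killing and a gradient, hence parallel. The covariant curvature tensor therefore descends to a two-dimensional quotient of the tangent space, where it is a multiple of the square of a two-form. It follows that $\mathsf A$ has rank at most one. The warped product (\ref{target}) has Ricci tensor $-\D w^2-(a^2-a_c^2)\Lambda^2\D E^2$, so $\tr\mathsf A=K$. Consequently $\mathsf A^2=K\mathsf A$.

If $\eta$ is a decaying element of the kernel, each component $f$ of $\mathsf A\eta$ solves $\Delta f+K|\nabla\psi|^2f=0$. By (\ref{Lambda}), the same equation is solved by $\Lambda(\gamma(\psi))$, which lies between positive constants. The maximum principle for $f/\Lambda$ gives $f=0$. Then $\Delta\eta=0$, and $\eta=0$. The argument applies equally to the transpose of $\mathsf A$. The normal part is thus an isomorphism $\cX\to\cY$.

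\emph{Tangential part.} The operator $P_0$ is the linearization of (\ref{scalar}) minus $(\delta^*\beta h,0)$. It is formally self-adjoint for the nondegenerate pairing
\[
\big((f_1,f_2),(h,\chi)\big)=\int_\cN\big(\langle f_1,\hat h\rangle+2\kappa f_2\chi\big).
\]
Indeed, the first term is minus the Hessian of $\int(R+\kappa|\nabla\psi|^2)$, and $\int\langle\delta^*\beta h_1,\hat h_2\rangle=-\int\langle\beta h_1,\beta h_2\rangle$ is symmetric. So $P_0(\cX)$ is the annihilator of $\cK=\ker P_0\subset\cX$.

For $(h,\chi)\in\cK$, the linearization of (\ref{bianchi}) gives $D\beta h=0$. Hence $\beta h=0$, and Lemma \ref{lem:rigid} applies. The pair $(0,\psi)$ lies in $\cX^+$, and $P_0(0,\psi)=(2\kappa\,\D\psi^2,0)$. The trace reverse of $\D\psi^2$ is divergence free and $O(r^{-2m-2})$, so its integral against $\cL_Xg$ vanishes. Therefore
\[
\big(P_0(0,\psi),(h,\chi)\big)=-m\kappa\,c\int_\cN|\nabla\psi|^2 .
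\]
Let $\cK_0\subset\cK$ be the subspace on which this vanishes. Its elements have $c=0$. An element of $\cK$ is determined by $h$, since $h=0$ makes $\chi$ a decaying harmonic function. We can thus choose $\Theta$ so that $\int\langle\theta,\hat h\rangle$ is a perfect pairing of $\Theta$ with $\cK_0$. No nonzero element of $\cK$ annihilates both $P_0(0,\psi)$ and $\Theta$, and (a) follows.

For (b) it suffices to prove that $\theta=0$ when the right side of (\ref{control}) vanishes. In that case $W_\theta=O(r^{-m-1/2})$, and $B=\delta^*W_\theta+\theta$ satisfies $\beta B=0$ and $B=O(r^{-m-3/2})$. Rotations are exact Killing vectors, so their fluxes vanish through every sphere $|y|={\rm const}$. Let $(h,\chi)\in\cK_0$. Since $\beta h=0$, integration by parts gives $\int\langle\delta^*W_\theta,\hat h\rangle=0$; the boundary terms are $O(r^{1/2-m})$. Hence
\[
\int_\cN\langle\theta,\hat h\rangle=\int_\cN\langle\hat B,\cL_Xg\rangle=2\lim_{r\to\infty}\sum_{\rm ends}J(B;X,\Sigma_r),
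\]
with outward normals. The rotation part of $X$ contributes nothing, and the remainder contributes $O(r^{-1/2}\ln r)$. So $\theta$ annihilates $\cK_0$, and $\theta=0$.
\end{proof}

\section{Multi-center solutions}\label{sec:glue}

We now prove Theorem \ref{thm:glue}. Set $\varepsilon=L^{-1/4}$ and consider parameters with $|(x,q)-(x^0,q^0)|\le\varepsilon$. Estimates involving $L$ or $\varepsilon$ are uniform in these parameters as $L\to\infty$. Let $\Theta_i$ be the space of Proposition \ref{prop:linear} for $q_i^0$.

\subsection{Solution up to obstructions}

Write $r_i=|y-Lx_i|$ and $r_*=\min_ir_i$. A field on the $i$th copy of $\cN$ is regarded as a field on $M$ by translation through $Lx_i$. Choose a smooth function $\zeta$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and let $\omega_i=\prod_{j\ne i}\zeta(r_j)$. With $U_\infty=(\delta,0)$ and small $v_i\in\cX^+$, we take
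\begin{equation}\label{ansatz}
U=(g,\Phi)=U_\infty+\sum_i\omega_i\,(U_{q_i}-U_\infty+v_i),\qquad\bar g=\delta+\sum_i\omega_i\,(g_{q_i}-\delta).
\end{equation}
On $\{r_i\le1\}$ we have exactly $U=U_{q_i}+v_i$ and $\bar g=g_{q_i}$. The interaction term
\begin{equation}
I(v)=\cF(U;\bar g)-\sum_i\omega_i\cF_{q_i}(v_i)
\end{equation}
therefore vanishes for $r_*\le1$.

Fix a smooth partition of unity $\{\rho_i^0\}$ on $\R^d$, constant outside a compact set, with $\rho_i^0=1$ near $x_i^0$. Let $\rho_i(y)=\rho_i^0(y/L)$. For large $L$ we have $\omega_i\rho_i=\rho_i$, and $I_i=\rho_iI$ is a field on the $i$th copy of $\cN$.

\begin{lemma}\label{lem:inter}
On a fixed small ball of $(\cX^+)^k$, the $\cY$-valued maps $I_i$ and their differentials have norm $O(L^{-1/2})$.
\end{lemma}

\begin{proof}
We claim that for $r_*\ge1$,
\begin{equation}\label{Ibound}
I=O\big((L+r_*)^{-m}r_*^{-d}\big)
\end{equation}
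in the H\"older norm at scale $r_*$. On $1\le r_i\le2$ this holds because the other centers contribute $O(L^{-m})$ in $C^{2,\alpha}$.

On $r_*\ge2$, the deviation of $\mathbf U$ from its flat value is a sum $\mathbf u=\sum_i\mathbf u_i$, with $\partial^l\mathbf u_i=O(r_i^{-m-l})$ for $l\le2$. Regarding $\mathsf a$ and $\mathsf b$ in (\ref{quasi}) as functions of this deviation, we have
\[
I=\sum_i[\mathsf a(\mathbf u)-\mathsf a(\mathbf u_i)]\partial^2\mathbf u_i+\sum_i[\mathsf b(\mathbf u)-\mathsf b(\mathbf u_i)](\partial\mathbf u_i,\partial\mathbf u_i)+\sum_{i\ne j}\mathsf b(\mathbf u)(\partial\mathbf u_i,\partial\mathbf u_j).
\]
Every term is bounded by $Cr_*^{-2}\sum_{i\ne j}r_i^{-m}r_j^{-m}$. For $i\ne j$, one of $r_i,r_j$ is at least a constant times $L+r_*$, and the other is at least $r_*$. This proves (\ref{Ibound}). After differentiation in $v$ each term still contains factors from two different centers, so the same bound holds for the differential.

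On the support of $\rho_i$ we have $r_i\le Cr_*$. The $\cY$-norms are therefore at most $C\sup_{r\ge1}r^{1/2}(L+r)^{-m}=O(L^{-1/2})$.
\end{proof}

We now solve the system
\begin{equation}\label{system}
\cF_{q_i}(v_i)+I_i(v)-(\theta_i,0)=0,\qquad i=1,\dots,k,
\end{equation}
which is posed on spaces independent of $L$. Let $\mathcal Z_i\subset\cX^+\times\Theta_i$ be a complement of the kernel in Proposition \ref{prop:linear}(a). Since that kernel is finite-dimensional, we can define $\mathcal Z_i$ by finitely many linear conditions that are continuous under locally uniform convergence.

On $\prod_i\mathcal Z_i$, the left side of (\ref{system}) is $O(L^{-1/2})$ at the origin, and its differential differs from a fixed isomorphism by $O(\|v\|+\varepsilon)$. By the contraction principle, for large $L$ there is a unique solution in a fixed small closed ball, and it satisfies
\begin{equation}\label{small}
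\|v\|+|\theta|=O(L^{-1/2}).
\end{equation}
At fixed $L$ this solution depends continuously on $(x,q)$ in $C^2_{\rm loc}$. Indeed, along a convergent sequence of parameters the solutions are precompact in $C^2_{\rm loc}$, and any limit is a solution in the same ball, hence the unique one.

Multiplying (\ref{system}) by $\omega_i$ and summing, we find on $M$
\begin{equation}\label{almost}
\tau=0,\qquad\cE=\delta_g^*W+\sum_i\theta_i,\qquad W=\beta_{\bar g}(g-\bar g).
\end{equation}
This quasilinear system is elliptic because $g$ is close to $\bar g$, so $U$ is smooth. By (\ref{bianchi}),
\begin{equation}\label{Weq}
\beta_g\cE=0,\qquad D_gW=-2\sum_i\beta_g\theta_i .
\end{equation}
It remains to choose $(x,q)$ so that $\theta$ and $W$ vanish.

\subsection{The gauge one-form}

We first show that $W$ is controlled by $\theta$.

\begin{lemma}\label{lem:W}
We have $W=\sum_i\omega_iW_i$, where $W_i\in\cX$ and $\|W_i-W_{\theta_i}\|=O(\varepsilon|\theta|)$. Here $W_{\theta_i}$ is defined by Proposition \ref{prop:linear}(b) for $q_i^0$.
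\end{lemma}

\begin{proof}
Let $g_i$ be the metric part of $U_{q_i}+v_i$. For arbitrary $W_i\in\cX$, the difference
\[
I'=D_g\sum_i\omega_iW_i-\sum_i\omega_iD_{g_i}W_i
\]
vanishes for $r_*\le1$. For $r_*\ge2$ it equals $\sum_i(D_g-D_{g_i})W_i$, where each term again contains factors from two different centers. As in Lemma \ref{lem:inter}, $I'$ obeys (\ref{Ibound}) with an extra factor $\sum_i\|W_i\|$.

The operator $(W_i)\mapsto(D_{g_i}W_i+\rho_iI')$ from $\cX^k$ to $\cY^k$ is thus within $O(\varepsilon)$ of the direct sum of the isomorphisms $D$ for the charges $q_i^0$. It is invertible for large $L$. Applying its inverse to $(-2\beta_g\theta_i)$ gives $W_i$ satisfying the stated estimate, and $Z=W-\sum_i\omega_iW_i$ satisfies $D_gZ=0$.

For a smooth compactly supported one-form $f$ on $M$, applying the inverse to $(\rho_if)$ gives a solution of $D_gY=f$. Both $Y$ and $Z$ are $O(r^{-m})$ at every end, with first derivatives $O(r^{-m-1})$. Green's identity then gives $\int\langle Z,f\rangle=0$. Hence $Z=0$.
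\end{proof}

Let $\mu_i$ be the outer monopole of $W_i$, and let $\mu=(\mu_1,\dots,\mu_k)$. By its definition in (\ref{almost}), $W$ decays like $r^{-m-1}$ at every end of $M$. It follows that
\begin{equation}\label{mono}
\text{each $W_i$ has zero inner monopole,}\qquad\sum_i\mu_i=0 .
\end{equation}

\subsection{Surface integrals}

We abbreviate $J(\xi,\Sigma)=J(\cE;\xi,\Sigma)$, computed with the metric $g$. Three facts about these fluxes will be used.

First, $\beta_g\cE=0$. The fluxes through two spheres bounding a region therefore differ by the integral of $\frac12\langle\hat\cE,\cL_\xi g\rangle$ over that region.

Second, where $g$ is close to a flat metric, $\hat\cE$ is the linearized Einstein tensor of the metric perturbation, plus terms at least quadratic in that perturbation, minus the stress tensor $\widehat{\Phi^*G}$. The linearized Einstein tensor has zero Euclidean flux along any Euclidean Killing vector. To see this, extend the perturbation smoothly inside the sphere and use the linearized Bianchi identity. At an end the remaining terms are $O(r^{-2m-2})$. So for a rotation $\xi$, the flux $J(\xi,\Sigma_r)$ is $O(r^{-m})$ and tends to zero at every end.

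Third, for $r_*$ at least a fixed multiple of $L$, Lemma \ref{lem:W} and (\ref{small}) give
\begin{equation}\label{far}
\begin{gathered}
W=\sum_j\mu_jr_j^{-m}+O(|\theta|r_*^{-m-1/2}),\\
g-\delta=O(L^{-1/2}r_*^{-m}),\qquad\Phi=\sum_jq_jr_j^{-m}+O(L^{-1/2}r_*^{-m}),
\end{gathered}
\end{equation}
with the corresponding bounds on two derivatives. In flat space $\beta\delta^*=\frac12\Delta_0$, and $\Delta_0r_j^{-m}$ is $-m\Omega_{n-2}$ times a delta function. Let $\Sigma$ be the dilation by $L$ of a fixed sphere avoiding the points $x_j^0$. For a fixed Euclidean Killing vector $\xi$, put $\xi_L(y)=\xi(y/L)$. Then (\ref{almost}) and (\ref{far}) give
\begin{equation}\label{fluxW}
J(\xi_L,\Sigma)=-\tfrac12m\Omega_{n-2}\sum_{Lx_j\ {\rm inside}\ \Sigma}\mu_j\cdot\xi(x_j)+O(L^{-1/2}|\theta|).
\end{equation}

Let $\Pi$ be the orthogonal projection of $(\R^d)^k$ onto $V(x^0)$. The next lemma shows that $\Pi\mu$ controls every obstruction.

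\begin{lemma}\label{lem:reduce}
For large $L$ we have $|\theta|\le C|\Pi\mu|$.
\end{lemma}

\begin{proof}
Consider the region $r_i\le1$ and a rotation $\xi$ about $Lx_i$. Since $g_{q_i}$ is spherical, $\cL_\xi g=O(L^{-1/2}|z|^{-m})$ there. By (\ref{mono}), $\cE=O(|\theta||z|^{-m-3/2})$. The product is integrable, and the flux at $|z|=\infty$ vanishes. Hence $J(\xi,\{r_i=1\})=O(L^{-1/2}|\theta|)$. By Lemma \ref{lem:W} and (\ref{mono}),
\[
\mathcal T(\theta_i)=O(\varepsilon|\theta|),\qquad\mu_{\rm in}(\theta_i)=O(\varepsilon|\theta|),\qquad\mu_{\rm out}(\theta_i)=\mu_i+O(\varepsilon|\theta|).
\]
Now (\ref{control}) gives $|\theta|\le C|\mu|$ for large $L$.

Next consider $|y|\ge RL$, where $R>2\max_i|x_i^0|$ is fixed, and a rotation $\xi$ about the origin. Because $\sum_i\mu_i=0$, (\ref{far}) gives
\[
\cE=O\big(|\theta|(L|y|^{-m-2}+|y|^{-m-3/2})\big),\qquad\cL_{\xi_L}g=O(L^{-3/2}|y|^{-m}).
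\]
Integrating the product, we obtain $J(\xi_L,\{|y|=RL\})=O(L^{-3/2}|\theta|)$. Comparison with (\ref{fluxW}) yields $\sum_i\mu_i\cdot\xi(x_i^0)=O(\varepsilon|\theta|)$. For translations this sum vanishes by (\ref{mono}). The vectors $(\xi(x_i^0))$ span $V(x^0)^\perp$, so $(1-\Pi)\mu=O(\varepsilon|\theta|)$. Together with $|\theta|\le C|\mu|$, this proves the lemma.
\end{proof}

\subsection{Force balance}

Let $\Sigma_i$ be the dilation by $L$ of a small fixed sphere centered at $x_i^0$. Define $f_i\in\R^d$ by $f_i\cdot e=J(e,\Sigma_i)$ for constant vectors $e$. The vector $f=(f_i)$ is a continuous function of $(x,q)$, and (\ref{fluxW}) gives
\begin{equation}\label{f1}
f=-\tfrac12m\Omega_{n-2}\,\mu+O(L^{-1/2}|\theta|).
\end{equation}

We can also compute $f_i$ from the stress tensor. By the second fact above and (\ref{far}), up to an error $O(L^{-m-3/2})$ it is minus the flux of the flat stress tensor of $\sum_jq_jr_j^{-m}$, with $G$ evaluated at the origin. That tensor is conserved away from the centers, so we may shrink the sphere to $Lx_i$. The self term vanishes by symmetry. The cross term has flux $-m\Omega_{n-2}\sum_{j\ne i}G(q_i,q_j)\,\partial_er_j^{-m}$, evaluated at $Lx_i$. Hence
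\begin{equation}\label{f2}
f=-m^2\Omega_{n-2}L^{-m-1}\left(\sF(x,q)+O(L^{-1/2})\right).
\end{equation}

By nondegeneracy, $\Pi\sF$ is a submersion at $(x^0,q^0)$. So there is a smooth map $u\mapsto(x(u),q(u))$, defined for small $u\in V(x^0)$, which sends $0$ to $(x^0,q^0)$ and satisfies $\Pi\sF(x(u),q(u))=u$. By (\ref{f2}), a constant multiple of $\Pi f$ is then a continuous map of the form $u\mapsto u+O(L^{-1/2})$. Brouwer's theorem gives a zero with $u=O(L^{-1/2})$, which is inside the allowed parameter range.

At this zero, (\ref{f1}) and Lemma \ref{lem:reduce} give $|\theta|\le CL^{-1/2}|\theta|$. Thus $\theta=0$ for large $L$. Lemma \ref{lem:W} then gives $W=0$, and (\ref{almost}) becomes the field equations (\ref{eom}).

Finally, let $c_{IJ}r^{-m}$ be the monopole term of $g-\bar g$ at any end. The leading term of $W=0$ says that $\hat c(\nu,\cdot)=0$ for every direction $\nu$. Since $d\ne2$, this forces $c=0$. After a constant rescaling of the coordinates $z$, (\ref{AF}) holds at all $k+1$ ends. The statements about the asymptotic data follow from (\ref{small}). This completes the proof of Theorem \ref{thm:glue}. \qed

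\medskip
The derivation of (\ref{f2}) also shows that equilibrium is necessary. If exact solutions of the form (\ref{ansatz}) exist with $L\to\infty$, $\|v\|\to0$ and $(x,q)\to(x^0,q^0)$, then $f=0$, and so $\sF(x^0,q^0)=0$.

\section{Wormholes with $N$ ends}\label{sec:appl}

We now exhibit nondegenerate equilibria with $k=N-1$ charges and prove Theorem \ref{thm:main}.

\subsection{Four or more ends}

In the scalar model the charges are real numbers. The force $\sF_i$ is $-\kappa q_i$ times the field of the other charges at $x_i$, where the field of a configuration is
\begin{equation}
\sE(y)=\sum_jq_j\frac{y-x_j}{|y-x_j|^d}.
\end{equation}
Its derivative $H=\partial\sE$ is symmetric and traceless. We call a zero $y$ of $\sE$ \emph{good} if the largest eigenvalue $\lambda$ of $H(y)$ is simple, hence positive, and
\begin{equation}\label{good}
\ker H(y)=\{\xi(y):\ \xi\ \text{is a Euclidean Killing vector vanishing at every }x_j\}.
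\end{equation}
The right side is always contained in the left side, because such Killing vectors preserve $\sE$.

\begin{lemma}\label{lem:equil}
For all $d\ge3$ and $k\ge3$, the scalar model has a nondegenerate equilibrium of $k$ charges with $\sum_iq_i>0$, whose field has a good zero.
\end{lemma}

\begin{proof}
For $k=3$, place the charges $(1,-2^{1-d},1)$ at $(-e,0,e)$, where $e$ is a unit vector. This is an equilibrium, and $\dim V=d+1$. Varying the middle charge produces nonzero axial forces on the outer two only. Varying an outer charge produces a nonzero axial force on the middle one. Moving the middle charge transversally produces $d-1$ independent sets of transverse forces. So the equilibrium is nondegenerate.

In the hyperplane $e^\perp$, at distance $\varrho$ from the origin, the field is radial with component
\[
\varrho^{1-d}\left[2\left(\frac{\varrho^2}{1+\varrho^2}\right)^{d/2}-2^{1-d}\right].
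\]
It vanishes at $\varrho=1/\sqrt3$, with derivative $\lambda>0$. There $H$ has the radial eigenvalue $\lambda$ and the eigenvalue $0$ in the $d-2$ directions of rotation about the axis. By tracelessness the axial eigenvalue is $-\lambda$. This zero is good.

Suppose now that $(x^0,q^0)$ is such an equilibrium of $k$ charges, with good zero $y^0$ and $H=H(y^0)$. Add a small charge $q_{k+1}$ at a point $x_{k+1}$ near $y^0$. Consider the equations
\begin{equation}\label{induct}
\Pi(\sF_1,\dots,\sF_k)=0,\qquad\Pi_H\,\sE_{\rm old}(x_{k+1})=0 .
\end{equation}
Here $\sE_{\rm old}$ is the field of the first $k$ charges, and $\Pi_H$ is the orthogonal projection onto the range of $H$. At $q_{k+1}=0$ the first equation does not involve $x_{k+1}$. The left sides therefore define a submersion in the positions and the first $k$ charges. The implicit function theorem gives solutions for small $q_{k+1}$, tending to $(x^0,q^0,y^0)$, at which the map is still a submersion.

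For these solutions, $(\sF_1,\dots,\sF_{k+1})$ lies in the fixed space $\mathcal B=V(x^0)^\perp\oplus\ker H$. This space meets $V(x^0,y^0)$ only in zero. Indeed, for a vector in the intersection, the Killing vectors in (\ref{good}) force the last component to vanish, and the other components then lie in $V(x^0)\cap V(x^0)^\perp$. Equivalently, the linear conditions in (\ref{V}) define an injective map on $\mathcal B$, and this persists for nearby positions. Hence all $k+1$ forces vanish. It also follows that
\[
\dim V(x_1,\dots,x_{k+1})\le(k+1)d-\dim\mathcal B=\dim V(x^0)+{\rm rank}\,H .
\]
For $q_{k+1}\ne0$, the submersion property shows that the differential of the forces has at least this rank. The new equilibrium is therefore nondegenerate. Its total charge is still positive.

To find a new good zero, take $q_{k+1}=-\lambda\ell^d$ with small $\ell>0$. The total field at $x_{k+1}+\ell u$, divided by $\ell$, converges in $C^1_{\rm loc}(\R^d\setminus\{0\})$ to
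\[
Hu-\lambda u/|u|^d .
\]
This limit vanishes at a unit eigenvector $u_0$ of $H$ with eigenvalue $\lambda$. Its derivative there is $H-\lambda+d\lambda\,u_0\otimes u_0$, which has the simple eigenvalue $d\lambda$ and otherwise only negative eigenvalues. For small $\ell$ the zero persists, with invertible derivative and simple largest eigenvalue. It is good, and the induction is complete.
\end{proof}

Theorem \ref{thm:glue} and Lemma \ref{lem:equil} give, for each $N\ge4$, a regular wormhole $(g,\Psi)$ of the scalar model with $N$ ends. The spacetime $-\D t^2+g$, with $\varphi=\Psi/a_c$ and $F=0$, proves Theorem \ref{thm:main}(ii).

Up to errors $O(L^{-1/2})$, the asymptotic data $(\Psi_\infty,Q)$ are $(0,\sum_iq_i)$ on the common sheet and $(\pi\,{\rm sgn}\,q_i,-q_i)$ at the other ends. By the maximum principle, $|\Psi|<2\pi$ for large $L$. To make all masses positive, consider the geodesic from the origin with
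\begin{equation}
a_c\gamma'(0)=\left(p,\ \sqrt{1+p^2-p_E^2},\ p_E\right).
\end{equation}
For $p=p_E=0$ it is a complete line, so for small $p$ and $p_E$ it exists on $[-2\pi,2\pi]$. Fix a small $p_E\ne0$. By (\ref{geod}), $\sigma$ is strictly concave along $\gamma$. For $p=0$ this gives $\sigma'(\pi)<0<\sigma'(-\pi)$. For small $p>0$ we therefore have
\begin{equation}
\sigma'(-\pi)>0,\qquad\sigma'(0)>0,\qquad\sigma'(\pi)<0 .
\end{equation}
The regular wormhole $(g,\gamma\circ\Psi)$ has $Q^\sigma=\sigma'(\Psi_\infty)\,Q$, which is positive at every end for large $L$. This proves Theorem \ref{thm:main}(i) for $N\ge4$.

The Maxwell field is needed for this sign property. When $F=0$ the function $\sigma$ is harmonic, and the constants $Q^\sigma$ sum to zero over the ends.

\subsection{Three ends}

Two charges are in equilibrium exactly when $G(q_1,q_2)=0$, whatever their separation. Such an equilibrium is nondegenerate, since $V$ is one-dimensional and $G(q_1,q_2)$ can be varied at first order. The neutral target $\R^{1,1}$ contains no orthogonal pair of vectors of negative norm. The metric (\ref{target}) has two negative directions, so such pairs exist. We must find one that is admissible and gives positive masses.

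For $0\le p\le1/\sqrt2$, let $\gamma_\pm$ be the geodesics from the origin with
\begin{equation}
a_c\gamma_\pm'(0)=\left(p,\ -\sqrt{p^2+\tfrac12},\ \pm\tfrac1{\sqrt2}\right).
\end{equation}
These two vectors have norm $-\kappa$ and are orthogonal. The two geodesics share the functions $\sigma$ and $\Lambda$. Since $a\ge0$, (\ref{Lambda}) gives
\begin{equation}
\Lambda(0)=1,\qquad\Lambda'(0)\ge p,\qquad K\le\tfrac12-p^2 .
\end{equation}
At $p=1/\sqrt2$ it follows that $\Lambda\ge1$ on $[0,\pi]$. Whenever $\Lambda>0$ on $[0,\pi]$, the geodesics exist there, and (\ref{geod}) gives
\begin{equation}\label{sigmapi}
a_c\sigma'(\pi)=p-\frac12\int_0^\pi\frac{\D\psi}{\Lambda^2}.
\end{equation}

Now decrease $p$ from $1/\sqrt2$. If $\Lambda$ stays positive on $[0,\pi]$ down to and including $p=0$, then (\ref{sigmapi}) is negative for small $p>0$. Otherwise there is a largest $p_*\ge0$ at which the smooth solution of (\ref{Lambda}) has a zero in $[0,\pi]$. By Fatou's lemma, the integral in (\ref{sigmapi}) then diverges as $p\downarrow p_*$. In either case some $p>0$ gives geodesics on $[0,\pi]$ with $\sigma'(0)>0>\sigma'(\pi)$.

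Take $q_1^0=2b_1\gamma_+'(0)$ and $q_2^0=2b_2\gamma_-'(0)$ with any $b_1,b_2>0$. For large $L$, Theorem \ref{thm:glue} gives a regular wormhole with three ends, each with $Q^\sigma>0$. This completes the proof of Theorem \ref{thm:main}(i).

For part (iii), evaluate $\Ric_g=\Phi^*G$ at $y=Lu$, where $u$ is a fixed point off the line through $x_1^0$ and $x_2^0$. By (\ref{far}) and orthogonality,
\begin{equation}
L^{2m+2}(\Ric_g)_{IJ}\longrightarrow\sum_{i=1,2}G(q_i^0,q_i^0)\,\partial_I|u-x_i^0|^{-m}\,\partial_J|u-x_i^0|^{-m}.
\end{equation}
The limit has two negative eigenvalues, so $\Ric_g$ has at least two for large $L$. A neutral solution has $\Ric_g=2(\D\sigma^2-\D\varphi^2)$, which has at most one. This proves (iii). Since the symmetries of the target space preserve $g$, they cannot produce this wormhole from a neutral seed. \qed

\section{Summary and concluding remarks}\label{sec:summary}

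We have given a method of generating static solutions of the Einstein-Maxwell-phantom-dilaton system that changes both the base metric and the number of ends. The results hold for all $n\ge4$ and all couplings.
\begin{itemize}
\item Every nondegenerate equilibrium of admissible point charges is the large-separation limit of regular multi-center wormholes. There is no conflict with \cite{Clement15}, which concerns superpositions on $2^k$ sheets. Our solutions have $k+1$ sheets, and only one of them contains more than one mouth.
\item Regular wormholes with positive mass at every end exist for each number $N\ge3$ of ends. For $N\ge4$, a single phantom scalar already supports a regular wormhole with $N$ ends.
\item The three-ended solutions use both negative directions of the target space, and lie outside the reach of the charging transformations.
\end{itemize}

Several questions remain open.
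\begin{itemize}
\item We have not decided whether a neutral wormhole with exactly three ends exists. The necessity of force balance shows only that it cannot arise from two necks in the limit considered here.
\item The sheets in our solutions are joined in a star pattern. Patterns with closed loops would impose further conditions, since the scalar fields must be single-valued.
\item We have not studied dynamical stability. Lemma \ref{lem:rigid} concerns static perturbations only.
\end{itemize}

\appendix
\section{Rigidity of the seed}\label{app}

We prove Lemma \ref{lem:rigid}. With $|y|^m=be^{ms}$, the solution (\ref{seed}) becomes
\begin{equation}
g=S^2(\D s^2+\Omega),\qquad S=(2b\cosh ms)^{1/m},\qquad\sin\psi=\frac1{\cosh ms},\qquad\psi'=-\frac m{\cosh ms}.
\end{equation}
Here $\Omega$ is the metric of the unit $(m+1)$-sphere, and a prime denotes $\partial_s$. By assumption, $S^{-2}h$, $\chi$ and all their derivatives are $O(e^{-m|s|})$ in the cylinder metric $\D s^2+\Omega$.

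\paragraph{A divergence identity.}
We use an identity of the type familiar from uniqueness proofs \cite{Robinson,NSIY,NMT}. For a solution of (\ref{scalar}) with $\varrho=|\nabla\psi|\ne0$, let $\nabla^T$ be the gradient along the level sets. Let $B$ be the tracefree part of the restriction of $\nabla^2\psi$ to them, and let $\nu=\nabla\psi/\varrho$. Harmonicity gives
\[
|\nabla^2\psi|^2=\frac d{d-1}(\partial_\nu\varrho)^2+2|\nabla^T\varrho|^2+|B|^2 .
\]
Bochner's formula then reads
\[
\varrho\Delta\varrho=\frac{|\nabla\varrho|^2}{d-1}+\frac1\kappa|\nabla^T\varrho|^2+|B|^2-\kappa\varrho^4 .
\]
Combining this with $\Delta\sin\psi=-\varrho^2\sin\psi$, we find for $\Upsilon=\varrho^{1/\kappa}/\sin\psi$ that
\begin{equation}\label{identity}
{\rm div}\left(\sin^2\psi\,\nabla\Upsilon\right)=\frac1\kappa\,\varrho^{1/\kappa-2}\sin\psi\left(\frac1\kappa|\nabla^T\varrho|^2+|B|^2\right).
\end{equation}
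For general fields, the two sides differ by terms linear in the left sides of (\ref{scalar}) and their derivatives. We may therefore linearize (\ref{identity}) along $(h,\chi)$.

On the seed, $\Upsilon$ is constant, while $\nabla^T\varrho$ and $B$ vanish. The variation of $\ln\Upsilon$,
\begin{equation}\label{master}
f=\frac1\kappa\left(\frac{\chi'}{\psi'}-\frac{h_{ss}}{2S^2}\right)-\chi\cot\psi,
\end{equation}
is thus gauge invariant and satisfies ${\rm div}(\sin^2\psi\,\nabla f)=0$. In the cylinder metric this is ${\rm div}(\nabla f/\cosh ms)=0$.

The function $f$ is bounded. For a compactly supported cutoff $\zeta(s)$, integration by parts on the cylinder gives
\[
\int\frac{\zeta^2|\nabla f|^2}{\cosh ms}\le4\int\frac{f^2\zeta'^2}{\cosh ms}.
\]
The right side tends to zero as the cutoff is moved to infinity. Hence $f$ is constant. The scaling solution $(h,\chi)=(g,0)$ has $f=-1/(2\kappa)$. After subtracting a multiple $c(g,0)$, we may assume $f=0$.

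\paragraph{Reduction to the spheres.}
Subtract the gauge perturbation generated by $X_1=(\chi/\psi')\partial_s$. Then $\chi=0$, and (\ref{master}) gives $h_{ss}=0$. Next subtract the perturbation generated by the tangential field
\[
X_2^A=\int_0^sS^{-2}\Omega^{AB}h_{sB}\,\D s .
\]
This removes $h_{sA}$ and leaves $h=S^2u$, where $u(s)$ is a symmetric tensor on the sphere. In the cylinder metric, $X_1$, $X_2$ and all their derivatives are $O(1+|s|)$.

The linearized scalar equation, and the mixed and tangential components of the linearized Ricci equation, are respectively
\begin{equation}\label{ueq}
\tr u'=0,\qquad{\rm div}\,u'=\D\,\tr u',\qquad u''+m\tanh(ms)\,u'=\mathcal Su .
\end{equation}
All operations now refer to $\Omega$, and $\mathcal Su=2\,\Ric'_\Omega(u)-2mu$, where $\Ric'_\Omega$ is the linearized Ricci tensor. The first two equations say that $u'$ is transverse and traceless (TT).

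Symmetric tensors on the sphere split orthogonally into TT tensors and tensors of the form $\cL_Y\Omega+\phi\,\Omega$ \cite{York}. The operator $\mathcal S$ preserves this splitting, since
\begin{equation}\label{Sop}
\begin{gathered}
\mathcal Su_{TT}=(-\Delta+2)u_{TT},\qquad\mathcal S(\cL_Y\Omega)=0,\\
\mathcal S(\phi\,\Omega)=-(m-1)\nabla^2\phi-(\Delta\phi+2m\phi)\Omega .
\end{gathered}
\end{equation}
Our subtractions changed the tangential part of $S^{-2}h$ only by pure traces and Lie derivatives of $\Omega$. So $u_{TT}\to0$ as $s\to\pm\infty$. By (\ref{ueq}) and (\ref{Sop}), the function $\mathsf n(s)=\int|u_{TT}|^2$ satisfies
\[
\mathsf n''+m\tanh(ms)\,\mathsf n'\ge4\mathsf n .
\]
It has no positive maximum, and hence vanishes. Since $u'$ is TT, we conclude that $u'=u_{TT}'=0$.

Thus $u=\cL_Y\Omega+\phi\,\Omega$ is independent of $s$, and $\mathcal S(\phi\,\Omega)=0$. The trace of this equation is $\Delta\phi=-(m+1)\phi$. So $\phi$ is a first spherical harmonic, and $\phi\,\Omega=-\nabla^2\phi$ is itself a Lie derivative of $\Omega$. We absorb it into $Y$. The original perturbation is then $(\cL_Xg+cg,\,X(\psi))$ with $X=X_1+X_2+Y$.

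\paragraph{Asymptotics of $X$.}
In the Cartesian coordinates of either end, the bounds on the cylinder give $\partial^jX=O(r^{1-j}\ln r)$. Suppose that $c=0$, and let $g_\infty$ be the limiting flat metric at that end. Since $g-g_\infty=O(r^{-2m})$, we have
\[
\cL_Xg_\infty=h-\cL_X(g-g_\infty)=O(r^{-m}),
\]
with first derivatives $O(r^{-m-1})$. The second derivatives of $X$ are linear combinations of the first derivatives of $\cL_Xg_\infty$. Integrating, we get $\partial X=A+O(r^{-m})$ with $A$ a constant antisymmetric matrix. One more integration shows that $X$ is the rotation generated by $A$ plus $O(\ln r)$. Rotations in $y$ or in $z$ are Killing vectors of $g$. This proves Lemma \ref{lem:rigid}. \qed

\end{document}
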